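\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\aCH}{\widehat{\mathrm{CH}}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

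\begin{document}
\title[Canonical arithmetic cycles on abelian schemes]{\textbf{CANONICAL ARITHMETIC CYCLES AND THE MAILLOT-R\"OSSLER CURRENT ON ABELIAN SCHEMES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the arithmetic Chow groups of an abelian scheme over any arithmetic variety under the multiplication maps. Every eigenclass in the Chow group lifts to an arithmetic eigenclass, and we find the optimal range of weights in which the lift is unique. This extends a theorem of Kings and Scarponi from the zero section to all cycles. We also show that the Maillot-R\"ossler current is determined by a single norm relation, and that it computes the regulator of every $K_1$-chain up to an invariant current. The formula for the polylogarithm is a special case. On the level of heights, the existence and uniqueness of lifts persist under arbitrary bad reduction and degeneration.
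\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $\A\to S$ be an abelian scheme of relative dimension $g$ over an arithmetic variety, and put $d=\dim S(\C)$. Maillot and R\"ossler \cite{MR} attached to the zero section $S_0$ a canonical Green current $\g$, which generalizes the logarithm of a Siegel function. It is singled out by two requirements. It is fixed by all $[n]_*$, and the class $\wh\xi=(S_0,\g)$ is, up to sign, the direct image of the arithmetic Chern character of the Poincar\'e bundle. Kings and R\"ossler \cite{KR} proved that $[N]^*\g-N^{2g}\g$ describes the degree zero part $\pol^0$ of the polylogarithm in analytic Deligne cohomology. Scarponi \cite{Sc} studied the refinement to Deligne-Beilinson cohomology.

Kings and Scarponi \cite{KS} found a short proof of this comparison. They also showed that $\wh\xi$ is the only lift of $S_0$ to $\aCH^g(\A)_\Q$ which is killed by a power of $[n]^*-n^{2g}$. Their tool is an exact sequence of generalized eigenspaces. It does not say which other cycles lift to eigenclasses, nor what lies outside the eigenspaces. Over the ring of integers of a number field, K\"unnemann \cite{Ku} had earlier decomposed the subgroup of classes with harmonic curvature.

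In this paper we answer both questions over an arbitrary base. We prove (cf. Theorem \ref{decomp}) that
\[
\aCH^p(\A)_\Q=\wt E^{p-1,p-1}_\circ\oplus\bigoplus_{a=0}^{2g}\aCH^p(\A)_\Q(a).
\]
Here every $[m]^*$ acts on the summand of weight $a$ as the scalar $m^a$. The first summand consists of the classes of forms with fibrewise average zero, and contains no eigenvector of $[n]^*$ for $n\ge2$. The map
\[
\aCH^p(\A)_\Q(a)\longrightarrow\CH^p(\A)_\Q(a)
\]
is always surjective. It is bijective when $a$ lies outside the interval
\[
I_p=[\,2p-2-2d,\ 2p-2\,],
\]
and this range is optimal (cf. Theorem \ref{range}). The characterization of $\wh\xi$ in \cite{KS} is the case $p=g$, $a=2g$. That case improves as well: $\g$ is the only Green current for $S_0$ with $[n]_*\g=\g$ for one $n\ge 2$ (cf. Theorem \ref{char}). So the axiom involving the arithmetic Chow group can be deleted both from \cite[Theorem 1.1]{MR} and from \cite[Proposition 12]{KS}.

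The comparison theorem extends in a similar way. For every $K_1$-chain $u$, of any codimension and with any divisor, we obtain (cf. Theorem \ref{comp})
\[
-\log|u|^2=\g*\dv u-\Av\log|u|^2 .
\]
Here $*$ is convolution and $\Av$ is the fibrewise average. The last term vanishes for norm compatible classes such as $\pol^0$.

These statements see a prime, or a boundary point of $S$, only if $\A$ extends over it as an abelian scheme. We remove this restriction on the level of heights. For any abelian scheme over a smooth quasi-projective variety over $\Q$, every class of codimension $p$ and weight $a$ has a homogeneous height on $(p-1)$-dimensional subvarieties, and this height is unique for $a\notin I_p$ (cf. Theorem \ref{heights}). This result is numerical: we do not claim an identity in the arithmetic Chow group of a degenerate model. For $p=1$ it is the theory of N\'eron, Tate and Silverman \cite{Si}. For products of divisor classes the heights are those of Philippon, Gubler, Zhang and Yuan-Zhang \cite{Ph,Gub,Zh1,YZ}.

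Our projectors are the arithmetic version of those of Beauville and Deninger-Murre \cite{Be,DM}, in the spirit of \cite{Ku}. Fourier expansion along the fibres was used by Levin \cite{Le}, and the link between eigenvectors and translation invariance is taken from \cite{KS}. Over number fields, Gu \cite{Gu} has used a related adelic Fourier transform to compute Beilinson-Bloch heights, and Zhang \cite{Zh2} has constructed canonical lifts on general varieties assuming standard conjectures. A framework for adelic cycles of higher codimension, which we do not use, is proposed in \cite{AIT}.

The plan is as follows. Section 1 contains the analysis of $[n]_*$ on forms, and Section 2 recalls $\g$ and $\pol^0$. The comparison theorem is proved in Section 3, the decomposition in Section 4 and the characterization of $\g$ in Section 5. Section 6 treats bad reduction.

\section{Preliminaries on arithmetic Chow groups and invariant currents}
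\subsection{Arithmetic Chow groups}
Let $S$ be a connected regular scheme, flat and quasi-projective over an arithmetic ring $R$. Let $\pi:\A\to S$ be an abelian scheme of relative dimension $g\geq1$. We write $q_1,q_2$ for the projections of $\A\times_S\A$, and
\[
\psi_m=q_1-[m]\circ q_2:\A\times_S\A\to\A .
\]
This morphism is smooth. Throughout, $m$ denotes a nonzero integer and $n$ an integer $\geq 2$.

Let $E\subset D$ be the double complexes of complex valued smooth forms and of currents on $\A(\C)$. Let $\wt E^{q,q}$ and $\wt D^{q,q}$ be the spaces of real elements of type $(q,q)$ with $F_\infty^*=(-1)^q$, modulo $\im\partial+\im\bar\partial$. By \cite[Theorem 1.2.2]{GS}, $\wt E^{q,q}$ injects into $\wt D^{q,q}$, and its image consists of the classes with smooth $\ddc$.

An arithmetic cycle of codimension $p$ is a pair $(Z,\h)$, with $\h\in\wt D^{p-1,p-1}$, such that $\omega(Z,\h)=\ddc\h+\delta_Z$ is smooth. There is an exact sequence \cite[Theorem 3.3.5]{GS}
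\begin{equation}\label{seq}
\CH^{p,p-1}(\A)\longrightarrow\wt E^{p-1,p-1}\xrightarrow{\ \iota\ }\aCH^p(\A)\xrightarrow{\ \zeta\ }\CH^p(\A)\to0,
\end{equation}
whose first map is the regulator, and $\omega\circ\iota=\ddc$. We use the products, pull-backs and generically smooth proper push-forwards of \cite{GS}. On all these groups $[m]_*[m]^*=m^{2g}$. For a $\Q$-vector space $V$ on which the $[m]^*$ act, we put
\[
V(a)=\{v\in V\mid [m]^*v=m^av\text{ for all }m\}.
\]

\subsection{Averaging along the fibres}
Over a small open set $U\subset S(\C)$, an oriented basis of the period lattice identifies $\A(\C)$ with $U\times\mathbb T$, where $\mathbb T=\R^{2g}/\Z^{2g}$ has coordinates $t_1,\dots,t_{2g}$. The periods vary holomorphically, so the translation $\tau_t$ by a constant $t\in\mathbb T$ is holomorphic. Changes of basis lie in $\mathrm{SL}_{2g}(\Z)$. Therefore
\[
\Av\eta=\int_{\mathbb T}\tau_t^*\eta\,dt
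\]
is a globally defined projector on $E$ and on $D$. We call the elements of its image \emph{invariant}, and we denote its kernels by $E_\circ$ and $D_\circ$.

\begin{lemma}\label{forms}
There is a decomposition of double complexes $E=E_\circ\oplus\bigoplus_{a=0}^{2g}E(a)$, stable under $[m]^*$ and $[m]_*$, in which $\bigoplus_aE(a)$ is the invariant part. The same holds for $D$, $\wt E^{q,q}$ and $\wt D^{q,q}$. In bidegree $(p-1,p-1)$ the summand of weight $a$ is zero unless $a\in I_p$.
\end{lemma}
\begin{proof}
The operator $\Av$ preserves the bidegree and commutes with $\partial$, $\bar\partial$, complex conjugation and $F_\infty^*$. It commutes with $[m]^*$, because $[m]\circ\tau_t=\tau_{mt}\circ[m]$ and $t\mapsto mt$ preserves the Haar measure. By duality it commutes with $[m]_*$.

An invariant form or current is locally a sum $\sum_J\pi^*\eta_J\wedge dt_J$, and $[m]^*$ multiplies the term of index $J$ by $m^{|J|}$. The projection to the terms with $|J|=a$ is a polynomial in $[2]^*$ with rational coefficients, so it has the same compatibilities as $\Av$. Conversely, an element of $E(a)$ or $D(a)$ is a pull-back under every $[m]$. It is thus fixed by $\tau_t$ for all torsion points $t$, and is invariant by continuity.

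The decompositions pass to the quotients. There we use the notation $(a)$ for the images of $E(a)$ and $D(a)$. Finally, in total degree $2p-2$ and weight $a$ the coefficient $\eta_J$ has degree $2p-2-a$, which must lie between $0$ and $2d$.
\end{proof}

\begin{lemma}\label{spectrum}
Let $P\in\R[X]$ be nonzero. On $E_\circ$ and on $\wt E^{q,q}_\circ$ the operator $P([n]^*)$ is injective, and $P([n]_*)$ is bijective if $P(0)\ne0$.
\end{lemma}
\begin{proof}
Locally, $\eta\in E_\circ$ has a Fourier expansion
\[
\eta=\sum_J\sum_{k\in\Z^{2g}\setminus0}e^{2\pi ik\cdot t}\,\eta_{J,k}\wedge dt_J .
\]
The forms $\eta_{J,k}$ on $U$ and all their derivatives are $O(|k|^{-M})$ for every $M$, locally uniformly. The coefficient of index $(J,k)$ of $[n^r]_*\eta$ is $n^{r(2g-|J|)}\eta_{J,n^rk}$. Hence $[n^r]_*\eta=O(n^{-rM})$ for every $M$, in each $C^j$-norm on compact sets.

For $\lambda\in\C^\times$ the series $\sum_{r\geq0}\lambda^{-r-1}[n^r]_*$ therefore converges on $E_\circ$ and inverts $\lambda-[n]_*$. So if $P(0)\neq0$, then $P([n]_*)$ is an automorphism of the double complex $E_\circ$, compatible with conjugation and $F_\infty^*$. It induces an automorphism of $\wt E^{q,q}_\circ$. Note that this does not require $\im\partial+\im\bar\partial$ to be closed.

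If $P=\sum_{j\le l}c_jX^j$ with $c_l\ne0$, then $[n]_*^lP([n]^*)=\sum_jc_jn^{2gj}[n]_*^{l-j}$. This polynomial in $[n]_*$ has nonzero constant term, so $P([n]^*)$ is injective.
\end{proof}

\section{Review of the Maillot-R\"ossler current and the polylogarithm}
\subsection{The current $\g$}
Let $\ov{\mathcal P}$ be the Poincar\'e bundle on $\A\times_S\A^\vee$ with its canonical metric, and let $p_1$ be the projection to $\A$.

\begin{theo}[{\cite[Theorem 1.1]{MR}}]\label{MR}
Exactly one Green current $\g\in\wt D^{g-1,g-1}$ for $S_0$ satisfies $[n]_*\g=\g$ for all $n$ and
\[
\wh\xi:=(S_0,\g)=\frac{(-1)^g}{(2g)!}\,p_{1*}\bigl(\wh c_1(\ov{\mathcal P})^{2g}\bigr)\quad\text{in }\aCH^g(\A)_\Q .
\]
\end{theo}

Put $\nu=\Av\delta_{S_0}$. Locally this is the form $dt_1\wedge\dots\wedge dt_{2g}$.

\begin{lemma}\label{avg}
We have $\Av\g=0$ and $\ddc\g+\delta_{S_0}=\nu$.
\end{lemma}
\begin{proof}
The class $\Av\g$ is fixed by $[n]_*$. Its components have weights $a\le2g-2$, where $[n]_*=n^{2g-a}\neq1$. So it vanishes. The smooth $2g$-form $\omega(\wh\xi)$ is also fixed by $[n]_*$. By Lemmas \ref{forms} and \ref{spectrum} it lies in $E(2g)$, so it equals $c\nu$ for a function $c$ on $S(\C)$. Since $\pi_*\g=0$ for reasons of degree, $c=\pi_*\delta_{S_0}=1$.
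\end{proof}

\subsection{$K_1$-chains and $\pol^0$}\label{chains}
A \emph{$K_1$-chain} of degree $p$ is an element
\[
u=(f_W)\in\bigoplus_W k(W)^\times\otimes\Q,
\]
taken modulo tame symbols. Here $W$ runs through the integral closed subschemes of $\A$ of codimension $p-1$. It has a divisor $\dv u$ of codimension $p$ and a regulator current
\[
\log|u|^2=\sum_W\log|f_W|^2\,\delta_W\in\wt D^{p-1,p-1}.
\]
Both are well defined and commute with $[n]_*$, and $\ddc\log|u|^2=\delta_{\dv u}$ \cite[3.3 and 3.6]{GS}.

Suppose that $R$ is a subfield of $\C$, and let $N>1$. The schemes $\A$ and $\A\setminus\A[N]$ have the same points of codimension less than $g$. By the Gersten complex, $H^{2g-1}_{\mathcal M}(\A\setminus\A[N],g)$ is therefore the group of $K_1$-chains of degree $g$ on $\A$ whose divisor is supported in $\A[N]$. The trace operator becomes $[n]_*$, and the residue becomes the divisor. With the normalization of \cite{KS}, $\mathrm{reg}_{\mathrm{an}}(u)$ is the restriction of $\frac12(2\pi i)^{g-1}\log|u|^2$.

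By \cite[Corollary 2.2.2]{KR} there is a unique class $\pol^0$ in this group which has residue $1$ along $\A[N]\setminus S_0$ and is killed by a power of $[n]_*-1$, where $n\equiv1\bmod N$. A principal cycle has degree zero over $S$, so
\[
\dv\pol^0=\A[N]-N^{2g}S_0 .
\]

\section{The comparison between regulators and the class $\g$}
\subsection{Convolution with $\g$}

\begin{lemma}\label{inj}
If $\eta\in\wt D^{q,q}$ and $\ddc\eta=0$, then $\eta=\Av\eta$. In particular, $\ddc$ is injective on $\wt D_\circ^{q,q}$.
\end{lemma}
\begin{proof}
We may represent $\eta$ by a smooth form. Taking $\psi_1$ as coordinate on the fibres of $q_2$, we find
\[
q_{2*}(q_1^*\eta\wedge\psi_1^*\nu)=\Av\eta,\qquad q_{2*}(q_1^*\eta\wedge\psi_1^*\delta_{S_0})=\eta .
\]
By Lemma \ref{avg}, $\Av\eta-\eta=q_{2*}(q_1^*\eta\wedge\ddc\psi_1^*\g)$. Modulo $\im\partial+\im\bar\partial$ this is $q_{2*}(q_1^*\ddc\eta\wedge\psi_1^*\g)=0$.
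\end{proof}

Let $Z$ be an irreducible subvariety of $\A(\C)$ of codimension $p$, and let $Z'\to Z$ be a projective resolution of singularities. Let $\g'$ be the Maillot-R\"ossler current of the complex abelian scheme $Z'\times_S\A\to Z'$. The addition map $\mu:Z'\times_S\A\to\A(\C)$ is proper, and we set $\g*Z=\mu_*\g'$. We extend this linearly to cycles on $\A$ with rational coefficients.

\begin{lemma}\label{conv}
The class $\g*Z$ is the unique $\h\in\wt D^{p-1,p-1}$ with $\Av\h=0$ and $\ddc\h+\delta_Z=\Av\delta_Z$.
\end{lemma}
\begin{proof}
The map $\mu$ commutes with the translations $\tau_t$, so $\mu_*$ commutes with $\Av$. Moreover $\mu_*$ sends the Dirac current of the zero section to $\delta_Z$. The two equations thus follow from Lemma \ref{avg} for $\g'$. Uniqueness is Lemma \ref{inj}. The proof of that lemma does not use $F_\infty$, so uniqueness also gives $F_\infty^*(\g*Z)=(-1)^{p-1}\g*Z$.
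\end{proof}

\subsection{The comparison result}

\begin{theo}\label{comp}
Let $(Z,\h)$ be an arithmetic cycle. The form $\omega(Z,\h)$ is invariant if and only if $\h=\g*Z+\Av\h$. In particular, every $K_1$-chain $u$ of degree $p$ satisfies
\[
-\log|u|^2=\g*\dv u-\Av\log|u|^2\quad\text{in }\wt D^{p-1,p-1}.
\]
If $u$ is killed by a power of $[n]_*-n^r$ for some $n$ and some integer $r\le2g-2p+1$, then
\[
-\log|u|^2=\g*\dv u .
\]
\end{theo}
\begin{proof}
Put $\omega=\omega(Z,\h)$. By Lemma \ref{conv}, the class $\h-\Av\h-\g*Z$ lies in $\wt D_\circ^{p-1,p-1}$, and its image under $\ddc$ is $\omega-\Av\omega$. Lemma \ref{inj} gives the first assertion. It applies to $(\dv u,-\log|u|^2)$, for which $\omega=0$.

In the last case, $\Av\log|u|^2$ is killed by a power of $[n]_*-n^r$. On its component of weight $a\le2p-2$ we have $[n]_*=n^{2g-a}$, and $2g-a>r$. So it vanishes.
\end{proof}

The bound on $r$ cannot be raised. Indeed, for $R=\Q$ the constant function $2$ on $\A$ has $p=1$, $r=2g$, zero divisor and nonzero regulator.

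\begin{cor}
In the situation of \ref{chains}, the identity $-\log|\pol^0|^2=[N]^*\g-N^{2g}\g$ holds on the whole of $\A(\C)$.
\end{cor}
\begin{proof}
Take $p=g$ and $r=0$. Lemmas \ref{avg} and \ref{conv} give $\g*S_0=\g$ and $\g*\A[N]=[N]^*\g$.
\end{proof}

Restricting to $\A\setminus\A[N]$ gives the comparison theorem of \cite{KR} and \cite[Theorem 8]{KS}.

\section{A complete decomposition of the arithmetic Chow group}

\begin{lemma}\label{proj}
There are linear maps $\Pi_a:\aCH^p(\A)_\Q\to\aCH^p(\A)_\Q(a)$, for $0\le a\le2g$, such that $\sum_a\zeta(\Pi_a\wh x)=\zeta(\wh x)$.
\end{lemma}
\begin{proof}
Let $\ov{\mathcal P}_1,\ov{\mathcal P}_2$ be the two pull-backs of $\ov{\mathcal P}$ to $\A\times_S\A\times_S\A^\vee$. The biextension structure gives an isometry $(\psi_m\times1)^*\ov{\mathcal P}\cong\ov{\mathcal P}_1\otimes\ov{\mathcal P}_2^{\,-m}$. By Theorem \ref{MR} and flat base change,
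\[
\psi_m^*\wh\xi=\sum_{a=0}^{2g}m^a\wh\pi_a
\]
with classes $\wh\pi_a$ independent of $m$, and $\wh\pi_{2g}=q_2^*\wh\xi$. From $\psi_{m'}\circ(1\times[m])=\psi_{m'm}$ we get $(1\times[m])^*\wh\pi_a=m^a\wh\pi_a$.

Put $\Pi_a\wh x=q_{2*}(q_1^*\wh x\cdot\wh\pi_a)$. Base change along $[m]$ shows that this class has weight $a$. Finally, $\zeta(\sum_a\wh\pi_a)=\psi_1^*S_0$ is the diagonal, which acts as the identity on $\CH^p(\A)_\Q$.
\end{proof}

In particular we recover the decomposition $\CH^p(\A)_\Q=\bigoplus_a\CH^p(\A)_\Q(a)$ of \cite{Be,DM}, and the formula for $\wh\pi_{2g}$ gives
\begin{equation}\label{top}
x=S_0\cdot\pi^*\pi_*x\qquad\text{for }x\in\CH^p(\A)_\Q(2g).
\end{equation}

\begin{theo}\label{decomp}
The map $\iota$ embeds $\wt E_\circ^{p-1,p-1}$ in $\aCH^p(\A)_\Q$, and
\[
\aCH^p(\A)_\Q=\iota\bigl(\wt E_\circ^{p-1,p-1}\bigr)\oplus\bigoplus_{a=0}^{2g}\aCH^p(\A)_\Q(a).
\]
Moreover:
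\begin{enumerate}
\item For each $n$, the space $\aCH^p(\A)_\Q(a)$ is the full generalized eigenspace of $[n]^*$ for $n^a$, and also that of $[n]_*$ for $n^{2g-a}$.
\item The class of $(Z,\h)$ is killed by a nonzero polynomial in $[n]^*$ if and only if it lies in $\bigoplus_a\aCH^p(\A)_\Q(a)$. This holds if and only if $\h=\g*Z+\Av\h$.
\item For every $a$ the following sequence is exact:
\[
\wt E^{p-1,p-1}(a)\xrightarrow{\ \iota\ }\aCH^p(\A)_\Q(a)\xrightarrow{\ \zeta\ }\CH^p(\A)_\Q(a)\to0 .
\]
\end{enumerate}
\end{theo}
\begin{proof}
Injectivity follows from $\omega\circ\iota=\ddc$ and Lemma \ref{inj}. For any $\wh x$, the class $\wh x-\sum_a\Pi_a\wh x$ lies in $\ker\zeta$. By \eqref{seq} and Lemma \ref{forms},
\begin{equation}\label{ker}
\ker\zeta=\iota\bigl(\wt E_\circ^{p-1,p-1}\bigr)+\sum_a\iota\bigl(\wt E^{p-1,p-1}(a)\bigr).
\end{equation}
So the summands span. The eigenspaces are independent of one another. The operator $\prod_a([2]^*-2^a)$ kills all of them, and it is injective on the first summand by Lemma \ref{spectrum}. Hence the sum is direct.

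All summands are stable under $[n]^*$ and $[n]_*$, and $[n]_*=n^{2g-a}$ in weight $a$. Lemma \ref{spectrum} now gives (1) and the first equivalence in (2).

Let $\iota(\eta)$ be the component of the class of $(Z,\h)$ in the first summand. The map $\omega$ sends classes of weight $a$ into $E(a)$. Therefore $(1-\Av)\,\omega(Z,\h)=\ddc\eta$. By Lemma \ref{inj}, $\eta=0$ if and only if $\omega(Z,\h)$ is invariant. Theorem \ref{comp} completes the proof of (2).

In (3), exactness in the middle follows from \eqref{ker} and the directness of the sum. If $x$ has weight $a$ and $\wh x$ is any lift of $x$, then $\Pi_a\wh x$ is a lift of weight $a$.
\end{proof}

\begin{theo}\label{range}
Let $0\le a\le 2g$, and let $K^p(a)$ be the kernel of the surjection $\aCH^p(\A)_\Q(a)\to\CH^p(\A)_\Q(a)$.
\begin{enumerate}
\item If $a\notin I_p$, then $K^p(a)=0$. Thus every class of weight $a$ has exactly one lift of weight $a$.
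\item If $2p-2d\le a\le2p-2$, then $K^p(a)$ contains a real vector space of infinite dimension.
\item For the remaining $a\in I_p$, the group $K^p(a)$ is the weight $a$ part of the cokernel of the regulator $\CH^{p,p-1}(\A)_\Q\to H^{2p-1}_{D^{\mathrm{an}}}(\A_\R,\R(p))$.
\end{enumerate}
For all $g,d,p$ and all $a\in I_p\cap[0,2g]$ there is an abelian scheme with $K^p(a)\neq0$.
\end{theo}
\begin{proof}
Part (1) follows from Theorem \ref{decomp}(3) and Lemma \ref{forms}. In case (3) we have $2p-a>2d$, so $E(a)$ vanishes in degree $2p$. Hence $\wt E^{p-1,p-1}(a)$ lies in the kernel of $\ddc$ on $\wt E^{p-1,p-1}$. Up to the factor $(2\pi i)^{p-1}$ this kernel is the analytic Deligne cohomology group \cite[1.4]{KS}, and \eqref{seq} gives the claim.

For (2), put $b=2p-2-a$, so that $0\le b\le 2d-2$. Choose a small ball $U\subset S(\C)$ disjoint from $F_\infty U$, with centred coordinates $z_1,\dots,z_d$. Among the $(1,0)$-parts of the $dt_j$ choose $\vartheta_1,\dots,\vartheta_g$ forming a frame along the fibres. They have weight one by Lemma \ref{forms}. Consider
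\[
\beta=dz_J\wedge d\bar z_{J'}\wedge\vartheta_K\wedge\bar\vartheta_{K'},\qquad(|J|,|J'|,|K|,|K'|)=\bigl(\lceil\tfrac b2\rceil,\lfloor\tfrac b2\rfloor,\lfloor\tfrac a2\rfloor,\lceil\tfrac a2\rceil\bigr).
\]
This form has type $(p-1,p-1)$ and weight $a$. As $b\le2d-2$, we can arrange $1\notin J\cup J'$.

Let $\chi$ be a cut-off function on $U$ which equals $1$ near $0$. On the fibre over $0$ we have
\[
\partial\bar\partial(\chi|z_1|^2\beta)=dz_1\wedge d\bar z_1\wedge\beta\ne0 .
\]
Take the real or the imaginary part of $\chi|z_1|^2\beta$ and symmetrize it under $F_\infty$. This gives $\eta\in\wt E^{p-1,p-1}(a)$ with $\omega(\iota\eta)\ne0$ supported over $U\cup F_\infty U$. Using infinitely many disjoint balls proves (2).

For the last assertion let $C$ be an elliptic curve over an imaginary quadratic field $R$, and take $\A=C^{g+d}\to S=C^d$. With flat coordinates, $\beta$ is a global constant form, defined whenever $0\le b\le2d$. It pairs nontrivially with a closed form, so the real vector space $\wt E^{p-1,p-1}(a)$ is nonzero. As $\CH^{p,p-1}(\A)_\Q$ is countable, $K^p(a)\ne0$.
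\end{proof}

\begin{rem}
\begin{enumerate}
\item By uniqueness, the lifts of weight $a\geq2p-1$ commute with base change and with pull-back along homomorphisms. They define a ring homomorphism $\bigoplus_p\CH^p(\A)_\Q(2p)\to\aCH^*(\A)_\Q$.
\item In the arXiv version of \cite{KS}, Corollary 10 asserts that $K^p(a)=0$ for all $a\ne2p-2$. This is correct for $d=0$. For $d>0$ it fails in general, because $[n]^*$ fixes the differentials coming from $S$. The characterization of $\wh\xi$ given there uses only $a=2p$, where the assertion holds.
\end{enumerate}
\end{rem}

\section{A characterization of the Maillot-R\"ossler current by one norm relation}

\begin{theo}\label{char}
Fix $n\geq2$.
\begin{enumerate}
\item The class $\g$ is the only Green current for $S_0$ which is killed by a power of $[n]_*-1$.
\item The class $\wh\xi$ is the only lift of $S_0$ to $\aCH^g(\A)_\Q$ which is killed by a power of $[n]_*-1$.
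\item The class of $(S_0,\g)$ is the only lift of $S_0$ to the integral group $\aCH^g(\A)$ which is fixed by $[m]_*$ for all $m\geq1$.
\end{enumerate}
\end{theo}

\begin{rem}
For $S$ proper, Maillot and R\"ossler observed that their condition in $\aCH^g(\A)_\Q$ can be weakened to an identity of curvature forms \cite[Supplement to Theorem 1.1]{MR}. Part (1) needs neither properness nor any condition on the curvature. The equivalence of the conditions on $[n]_*$ and on $[n]^*$ is noted in \cite{KS} for Arakelov Chow groups over rings of integers. By Theorem \ref{decomp}(1) it always holds.
\end{rem}

\begin{proof}
Two Green currents for $S_0$ differ by an element of $\wt E^{g-1,g-1}$. On this space $[n]_*-1$ is bijective. For $\wt E^{g-1,g-1}_\circ$ this is Lemma \ref{spectrum}, and in weight $a\le2g-2$ the operator is the scalar $n^{2g-a}-1\neq0$. This proves (1). Part (2) follows from Theorem \ref{decomp}(1) and Theorem \ref{range}(1), since $2g\notin I_g$.

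In (3), two such lifts differ by a class $\iota(\eta)$, which is torsion by (2). By Theorem \ref{decomp}, $\eta=\sum_{a\le2g-2}\eta_a$, where $\eta_a$ has weight $a$ and $\iota(\eta_a)$ is torsion. Choose $m\geq1$ killing all $\iota(\eta_a)$. Then $\iota(\eta)=[m]_*\iota(\eta)=\sum_am^{2g-a}\iota(\eta_a)=0$.
\end{proof}

\section{Canonical heights without good reduction}
In this section $R=\Q$. Thus $S$ is a smooth connected quasi-projective $\Q$-scheme, for example the spectrum of a number field. Nothing is assumed about $\A$ at the primes or at the boundary of $S$. By a \emph{family} we mean a smooth projective morphism $X\to S$ with geometrically connected fibres. Subvarieties are closed and integral, and need not lie in a fibre.

\subsection{Adelic line bundles and the size of a cycle}
We use the integrable adelic $\Q$-line bundles over $\Z$ of Yuan and Zhang \cite{YZ}, written additively. Each of them is a difference of nef ones, and every line bundle underlies one. For a subvariety $T$ of dimension $q$ there is a multilinear intersection number $\ov M_0\cdots\ov M_q\cdot T$, which is nonnegative on nef bundles \cite[\S4.1]{YZ}. It is a limit of intersection numbers on projective models, from which it inherits the following properties.
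\begin{itemize}
\item[(P1)] The projection formula holds for generically finite proper maps. If $f$ is smooth and projective of relative dimension $e$, and $\ov\theta$ is a polynomial of degree $e$ in adelic line bundles with degree $c$ on the fibres of $f$, then
\[
\ov\theta\cdot f^*(\ov M_0\cdots\ov M_q)\cdot f^*T=c\;\ov M_0\cdots\ov M_q\cdot T .
\]
\item[(P2)] Let $s$ be a small section of $\ov M_0$, that is, one with effective adelic divisor. If $s|_T\ne0$ and $\ov M_1,\dots,\ov M_q$ are nef, then
\[
\ov M_0\cdots\ov M_q\cdot T\ \geq\ \ov M_1\cdots\ov M_q\cdot\dv(s|_T)\ \geq\ 0 .
\]
\end{itemize}

Fix an immersion of $S$ into a projective space. Let $\ov H$ be the pull-back of $\mathcal O(1)$, with $e^{-1}$ times the Fubini-Study norm, to $S$ or to any family. It is nef and has the following property.
\begin{itemize}
\item[(P3)] Let $s$ be a global section of an adelic line bundle $\ov M$ on a family $X$. For $c$ large there are sections $t_i$ of $cH$, without common zero on $S$, such that every $s\otimes t_i$ is a small section of $\ov M+c\ov H$.
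\end{itemize}
To see this, spread out $X\to S$, $M$ and $s$ to a projective morphism $\mathcal U\to\mathcal V$, where $\mathcal V$ is open in the projective closure $\mathcal S$ of $S$ over $\Z$. Choose integral forms $t_i$ of equal degree cutting out $\mathcal S\setminus\mathcal V$. After multiplying them by all monomials of some large degree, they have norm $<1$. Then $\ov B=\min_i\wh{\dv}(t_i)$ is a boundary divisor for $\mathcal V$ in the sense of \cite[\S2.4]{YZ}. By properness it pulls back to one for $\mathcal U$. Hence $\wh{\dv}(s)+b\ov B$ is effective for large $b$, and the products of the $t_i^b$ with monomials have the required property.

On a family $X$ choose a nef $\ov N$ with $N$ relatively ample over $S$. The \emph{size} of an effective cycle $T$ of dimension $q$ is
\[
\|T\|=\ov H\cdot(\ov N+\ov H)^q\cdot T .
\]
For $d=0$ it is a constant multiple of the degree of $T$. In what follows, implied constants never depend on $T$.

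\begin{lemma}\label{size}
\begin{enumerate}
\item If $\ov M_0=\ov H$, or if $M_0$ is trivial, then $\ov M_0\cdots\ov M_q\cdot T=O(\|T\|)$. In particular, another choice of $\ov N$ changes the size by a bounded factor.
\item If $f:Y\to X$ is a smooth morphism of families with geometrically connected fibres, then $\|f^*T\|=O(\|T\|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ov M\preceq\ov M'$ if $\ov M'-\ov M$ has nonnegative intersection with all products of nef bundles on all subvarieties. By (P2) and (P3), if $M'-M$ is globally generated, then $\ov M\preceq\ov M'+c\ov H$ for large $c$. Hence every $\ov M$ satisfies $\ov M\preceq c(\ov N+\ov H)$ for large $c$, and $\pm\ov M_0\preceq c\ov H$ if $M_0$ is trivial. In (1) we may assume that $\ov M_1,\dots,\ov M_q$ are nef, and we apply these inequalities one factor at a time.

For (2), embed $Y$ in $\PP^r\times X$ over $X$. Define sizes there by $\ov N'=\ov{\mathcal O(1)}+\ov N$, where $\mathcal O(1)$ has the canonical metric of the squaring map. By (P3), $Y$ is the common zero locus of small sections of some $c\ov N'+c'\ov H$. So for a subvariety $T$ there is a chain
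\[
\PP^r\times T=W_0\supset W_1\supset\dots\supset W_l=f^{-1}T,\qquad l\le r,
\]
in which $W_{i+1}$ is a component of the divisor of one of these sections on $W_i$. By (P2), $\|W_{i+1}\|\le\max(c,c')\|W_i\|$.

Now expand $\|W_0\|$ in powers of $\ov{\mathcal O(1)}$. The squaring map has degree $2^r$ and multiplies $\ov{\mathcal O(1)}$ by $2$, so only the $r$-th power contributes. By (P1), $\|W_0\|=\binom{q+r}{r}\|T\|$.
\end{proof}

\subsection{Weil heights in higher codimension}
Let $p\geq1$. For $\alpha\in\operatorname{Sym}^p\operatorname{Pic}(X)_\Q$ we write $\ov\alpha$ for a lift to a polynomial in adelic line bundles. By Lemma \ref{size}(1), the function $T\mapsto\ov\alpha\cdot T$ on subvarieties of dimension $p-1$ is independent of the lift up to $O(\|T\|)$.

A \emph{tower} over $X$ is a pair $(f,\ov\theta)$. Here $f:Y\to X$ is a composite of projective bundles, of relative dimension $e$ say, and $\ov\theta$ is a polynomial of degree $e$ in adelic line bundles on $Y$ with degree one on the fibres of $f$.

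\begin{prop}\label{machine}
If $\alpha\in\operatorname{Sym}^p\operatorname{Pic}(X)_\Q$ maps to zero in $\CH^p(X)_\Q$, then $\ov\alpha\cdot T=O(\|T\|)$.
\end{prop}
\begin{proof}
We first prove a claim about flags. Let $(f,\ov\theta)$ be a tower, and let $V$ be a vector bundle on $Y$ with two complete flags, whose graded pieces are $L_i$ and $L'_i$. We claim that
\begin{equation}\label{flags}
\ov\theta\cdot\Bigl(\sum_i\ov L_i^{\,p}-\sum_i(\ov{L'_i})^{p}\Bigr)\cdot f^*T=O(\|T\|).
\end{equation}
A twist of $V$ is globally generated, and every line bundle is a difference of globally generated ones. So $V$, its two flags and the line bundles occurring in $\theta$ are pulled back along a morphism $\varphi:Y\to G$. Here $G$ is the product of some projective spaces with the scheme of pairs of flags in the universal bundle on a Grassmannian. It is smooth and projective over $\Z$. By Lemma \ref{size} we may use hermitian metrics pulled back from $G$.

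On $G$, both power sums equal $p!\,\mathrm{ch}_p(V)$ in the Chow group. By the sequence \eqref{seq} for $G$, the arithmetic class in \eqref{flags} is $\iota(\eta)$ for a smooth form $\eta$ on $G(\C)$. With $W=f^{-1}T$, the left side of \eqref{flags} is then $\frac12\int_{W(\C)}\varphi^*\eta$ (cf. \cite[\S2.3]{BGS}). Let $\ov Q$ be a hermitian line bundle on $G$ with positive curvature. As $G(\C)$ is compact, the integral is bounded by a constant times
\[
\int_{W(\C)}\varphi^*c_1(\ov Q)^{\dim W}=\ov O\cdot\varphi^*\ov Q^{\,\dim W}\cdot W,
\]
where $\ov O$ is the trivial bundle with a suitable constant norm. Lemma \ref{size} gives \eqref{flags}.

Next suppose that line bundles $M_j$ on $X$ satisfy $\sum_jn_j[M_j]=0$ in $K_0(X)_\Q$. A multiple of this relation is a consequence of finitely many short exact sequences of vector bundles. Choose a tower on which all these bundles acquire complete flags. To each of them attach the function $\ov\theta\cdot\sum_i\ov L_i^{\,p}\cdot f^*T$, modulo $O(\|T\|)$. By \eqref{flags} it is independent of the flag, and therefore additive in the given sequences. By (P1) its value on $M_j$ is $\ov M_j^{\,p}\cdot T$. Hence
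\begin{equation}\label{K}
\sum_jn_j\,\ov M_j^{\,p}\cdot T=O(\|T\|).
\end{equation}

Finally write $\alpha=\sum_jc_jM_j^p$ with $c_j\in\Q$. Choose finitely many $b_k\in\Q$ with $\sum_kb_k\exp(kt)\equiv t^p$ modulo $t^{l}$, where $l>\max(p,\dim X)$. The element $\sum_{j,k}c_jb_k[M_j^{\otimes k}]$ has Chern character $\alpha=0$, so it vanishes in $K_0(X)_\Q$. Since $\sum_kb_kk^p=p!$, the estimate \eqref{K} for this relation is the assertion.
\end{proof}

Let $x\in\CH^p(X)_\Q$. The Chern character is surjective, so the splitting principle gives a tower $(f,\ov\theta)$ on which $f^*x$ is the class of some $\alpha\in\operatorname{Sym}^p\operatorname{Pic}(Y)_\Q$.

\begin{defi}\label{weil}
A Weil height for $x$ is an additive real function $h$ on the cycles of dimension $p-1$ of $X$ such that $h(T)=\ov\theta\,\ov\alpha\cdot f^*T+O(\|T\|)$ for effective $T$.
\end{defi}

This notion does not depend on the choices. Indeed, given a second choice, $\theta\theta'(\alpha-\alpha')$ vanishes in the Chow group of $Y\times_XY'$. Proposition \ref{machine}, (P1) and Lemma \ref{size}(2) then show that the two functions differ by $O(\|T\|)$. Passing to a common tower also shows that Weil heights are $\Q$-linear in $x$.

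\subsection{The canonical height}
For a function $h$ on cycles of $\A$ put $([m]^*h)(T)=h([m]_*T)$.

\begin{theo}\label{heights}
Let $x\in\CH^p(\A)_\Q(a)$, where $p\geq1$ and $0\le a\le2g$.
\begin{enumerate}
\item There is a Weil height $\wh h_x$ for $x$ with $[m]^*\wh h_x=m^a\wh h_x$ for all $m$.
\item If $a\notin I_p$, then $\wh h_x$ is the only Weil height for $x$ which is killed by a power of $[n]^*-n^a$ for some $n\geq2$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $L$ be a relatively ample, symmetric and rigidified line bundle on $\A$, and let $\ell$ be the degree of $L^g$ on the fibres. By \cite[\S6.1]{YZ} it has a canonical nef adelic extension $\ov L$ with $[m]^*\ov L=m^2\ov L$. Canonical extensions are additive and compatible with homomorphisms. By the theorem of the cube, $\psi_m^*\ov L$ is therefore a quadratic polynomial in $m$.

We define sizes with $\ov N=\ov L$. Then
\[
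\|T\|=\sum_{j=0}^{p-1}\binom{p-1}{j}\,\ov H^{\,p-j}\,\ov L^{\,j}\cdot T .
\]
All terms are nonnegative. Those with $p-j>d+1$ vanish, because $\ov H$ comes from a model of $S$. Replacing $T$ by $[m]_*T$ or by $[m]^*T$ multiplies the $j$-th term by $m^{2j}$ or by $m^{2g-2j}$ respectively. Thus
\begin{equation}\label{growth}
\|[m]_*T\|\le m^{2p-2}\|T\|,\qquad\|[m]^*T\|\le m^{2g-(2p-2-2d)}\|T\| .
\end{equation}
Pulling back a tower along $[m]$, we see in particular that $[m]^*$ sends Weil heights for $x$ to Weil heights for $[m]^*x$.

To prove (1), choose $(f:Y\to\A,\ov\theta)$ and $\ov\alpha$ as in Definition \ref{weil}, and put $h(T)=\ov\theta\,\ov\alpha\cdot f^*T$. Omitting the obvious pull-backs, define
\[
F_m(T)=\ell^{-1}\;\ov\theta\,\ov\alpha\,(\psi_m^*\ov L)^g\cdot(Y\times_ST).
\]
This is a polynomial in $m$ of degree at most $2g$, and $[m']^*F_m=F_{mm'}$ by the projection formula.

We claim that $F_1$ is a Weil height for $x$. By \eqref{top}, $c_1(L)^g=\ell S_0$. So $\ell^{-1}\psi_1^*c_1(L)^g$ is the class of the diagonal, and
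\[
\ell^{-1}q_1^*x\cdot\psi_1^*c_1(L)^g=\ell^{-1}q_2^*x\cdot\psi_1^*c_1(L)^g\quad\text{in }\CH^{p+g}(\A\times_S\A)_\Q .
\]
We evaluate a Weil height of this class at $q_2^*T$ in two ways. The left side and the tower $Y\times_S\A$ give $F_1(T)$. The right side and the tower $\A\times_SY$ give
\[
\ell^{-1}(\psi_1^*\ov L)^g\,\ov\theta\,\ov\alpha\cdot(\A\times_Sf^*T),
\]
which equals $h(T)$ by (P1). The two values differ by $O(\|q_2^*T\|)$, and this is $O(\|T\|)$ by Lemma \ref{size}(2). The claim follows.

Consequently $F_m=[m]^*F_1$ is a Weil height for $m^ax$. Let $\wh h_x$ be the coefficient of $m^a$ in $F_m$. By interpolation it equals $\sum_{m=1}^{2g+1}c_mF_m$, with $c_m\in\Q$ and $\sum_mc_mm^a=1$. So it is a Weil height for $x$. It is homogeneous because $[m']^*F_m=F_{mm'}$.

For (2), let $h'=O(\|T\|)$ be killed by a power of $[n]^*-n^a$. We must show that $h'=0$. By \eqref{growth} this operator preserves the bound $O(\|T\|)$, so by induction we may assume $[n]^*h'=n^ah'$. For $m$ a power of $n$ we then have
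\[
h'([m]_*T)=m^ah'(T),\qquad h'([m]^*T)=m^{-a}h'([m]_*[m]^*T)=m^{2g-a}h'(T).
\]
Compare with \eqref{growth} and let $m\to\infty$. The first equation gives $h'(T)=0$ if $a>2p-2$, and the second does so if $a<2p-2-2d$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For the zero section we get $\wh h_{S_0}(T)=\ell^{-1}\ov L^{\,g}\cdot T$ for every $L$. This function is characterized by one relation under $[n]$, which is the form that \cite[Theorem 11]{KS} takes in the presence of bad reduction.
\item Uniqueness fails for every even $a=2j$ in $I_p\cap[0,2g]$, so the interval cannot be shortened. Indeed, $\ov H^{\,p-j}\ov L^{\,j}\cdot T$ is homogeneous of weight $a$ and is $O(\|T\|)$. It is positive when $\pi(T)$ has dimension $p-1-j$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{BGS94}
\bibitem[AIT26]{AIT} \emph{Adelic intersection theory}, preprint, arXiv:2612.24895.
\bibitem[Bea86]{Be} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986).
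\bibitem[BGS94]{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994).
\bibitem[DM91]{DM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. 422 (1991).
\bibitem[GS90]{GS} H. Gillet and C. Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES 72 (1990).
\bibitem[Gu26]{Gu} K. Gu, \emph{The Beilinson-Bloch heights of generalized Ceresa cycles}, arXiv:2609.33223.
\bibitem[Gub94]{Gub} W. Gubler, \emph{H\"ohentheorie}, Math. Ann. 298 (1994).
\bibitem[KR14]{KR} G. Kings and D. R\"ossler, \emph{Higher analytic torsion, polylogarithms and norm compatible elements on abelian schemes}, arXiv:1412.2925.
\bibitem[KS19]{KS} G. Kings and D. Scarponi, \emph{The Maillot-R\"ossler current and the polylogarithm on abelian schemes}, Algebra Number Theory 13 (2019), 501--511. Statements are numbered as in arXiv:1803.00833.
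\bibitem[K\"un94]{Ku} K. K\"unnemann, \emph{Arakelov Chow groups of abelian schemes, arithmetic Fourier transform, and analogues of the standard conjectures of Lefschetz type}, Math. Ann. 300 (1994).
\bibitem[Lev00]{Le} A. Levin, \emph{Polylogarithmic currents on abelian varieties}, in: Regulators in analysis, geometry and number theory, Progr. Math. 171, Birkh\"auser, 2000.
\bibitem[MR15]{MR} V. Maillot and D. R\"ossler, \emph{On a canonical class of Green currents for the unit sections of abelian schemes}, Doc. Math. 20 (2015).
\bibitem[Phi91]{Ph} P. Philippon, \emph{Sur des hauteurs alternatives I}, Math. Ann. 289 (1991).
\bibitem[Sca15]{Sc} D. Scarponi, \emph{The realization of the degree zero part of the motivic polylogarithm on abelian schemes in Deligne-Beilinson cohomology}, arXiv:1512.01997.
\bibitem[Sil83]{Si} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. 342 (1983).
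\bibitem[YZ21]{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.
\bibitem[Zha95]{Zh1} S.-W. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).
\bibitem[Zha20]{Zh2} S.-W. Zhang, \emph{Standard conjectures and height pairings}, arXiv:2009.07089.
\end{thebibliography}
\end{document}
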